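# A fine-covariogram test of association under arbitrary spatial autocorrelation

Claude

*Autonomous unpublished manuscript*

**Summary.** We study whether association between two spatial fields, measured at scattered sites, can be tested without any model for their autocorrelation. We show that it can when one field is isotropic. On spheres and in Euclidean windows of dimension at least two, we construct a test that holds its level in finite samples, with no mixing, smoothness or Gaussian assumption. On spheres it attains the minimax separation rate, and under weak autocorrelation a variant loses arbitrarily little power relative to the classical test. The test uses covariograms with more distance classes than observations, and we show that polynomially fewer classes fail. Stationarity alone is insufficient: every valid test then has average power at most its level. On a compact homogeneous manifold, the problem is solvable exactly when the fundamental group is finite.

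## 1 Introduction

Two independent but autocorrelated processes can have a large sample correlation (Yule, 1926). Ecologists meet this problem when they compare variables recorded at field sites, and neuroscientists meet it when they compare cortical maps. The sites are often irregular and the autocorrelation is unknown. A long-standing question is whether any test of association is both valid and useful in this situation.

The permutation test of Mantel (1967) and its partial version (Smouse et al., 1986) are not valid under autocorrelation (Guillot and Rousset, 2013). Zhu and Xie (2026) prove a similar failure for distance covariance between random walks. Clifford et al. (1989) and Dutilleul (1993) correct the variance of the sample correlation using covariograms estimated in distance classes, but their corrections are approximations. Müller and Watson (2022) control size over a specified class of covariance functions.

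Another approach moves one field relative to the other, by toroidal shifts (Lotwick and Silverman, 1982) or by rotations of a sphere (the spin test of Alexander-Bloch et al., 2018). Harris (2020) and Yuan and Shou (2024) obtain finite-sample validity in this way for regularly sampled stationary series. These methods require the field at the moved locations. At scattered sites it is unobserved, and approximations are substituted (Mrkvička et al., 2021).

As far as we know, no existing test is valid at scattered sites under unrestricted autocorrelation while retaining root-$n$ power against ordinary correlation. We settle when such a test exists, for bounded measurements at independent uniform sites. The question is a methodological one rather than a named conjecture, and the formalization below is ours.

Our main observation is that isotropy makes the covariogram of every bounded field smooth in mean square, however rough the field is. This is related to quasirandomness of groups (Gowers, 2008) and to the decay of spherical averages (Mattila, 1987). The available smoothness suffices to estimate the null variance to within $1/n$, provided that very many distance classes are used. Using more cells than observations is familiar from the estimation of quadratic functionals (Bickel and Ritov, 1988; Robins et al., 2008).

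Section 2 relates the null distribution to covariograms. Section 3 presents the test, and Section 4 establishes its optimality. Section 5 treats Euclidean windows and general homogeneous spaces. Section 6 discusses limitations. All proofs are in the Appendix.

## 2 Spatial Association and Covariograms

### 2.1 The Model

Let a compact metrizable group $G$ act continuously and transitively on a compact metric space $M$. Write $dg$ and $ds$ for the invariant probability measures. The main example is the sphere $M=S^d$ with $G=SO(d+1)$. Norms and inner products are those of $L^2$ unless otherwise indicated.

A *population* is a law $Q$ of $(s,x,y)\in M\times[-1,1]^2$ under which the site $s$ is uniform. Unbounded measurements may first be passed through a fixed bounded transformation. Define the two centered fields and the covariance by
$$f(s)=E_Q(x\mid s)-E_Qx,\qquad h(s)=E_Q(y\mid s)-E_Qy,\qquad \tau=\operatorname{Cov}_Q(x,y).$$
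Note that $\|f\|,\|h\|\le1$.

Nature draws $Q$ once, and we observe $n$ independent triples $(s_i,x_i,y_i)$ from $Q$. The null hypothesis consists of all laws of $Q$ with the following properties.

* **(N1)** Almost surely, $\operatorname{Cov}_Q(x,y\mid s)=0$.
* **(N2)** The fields $f$ and $h$ are independent, and $f\circ g$ has the same law as $f$ for every $g\in G$.

Thus the measurement errors are uncorrelated, the fields are unrelated, and one field is invariant in law. A test has *level* $\alpha$ if it rejects with probability at most $\alpha$ under every such law. Under the null, $\tau=\langle f,h\rangle$, which is generally nonzero.

The simplest alternative has no spatial structure. For $\rho\in[-1,1]$, let $Q_\rho$ be the population in which $x$ and $y$ are symmetric signs with correlation $\rho$, independent of $s$. It has $f=h=0$ and $\tau=\rho$.

### 2.2 The Null Variance

The *covariogram* of the realized field $f$ is
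$$c_f(s,t)=\int_G f(gs)f(gt)\,dg .$$
On a sphere it is the average of $f(s)f(t)$ over pairs at a given distance. Put
$$V=\langle c_f,c_h\rangle,\qquad \kappa=\max(\|c_f\|,\|c_h\|)\le1 .$$

**Proposition 1.** *We have $V=\int_G\langle f\circ g,h\rangle^2\,dg$. Under the null hypothesis, $P(\tau^2>V/\gamma)\le\gamma$ for every $\gamma>0$.*

The proof is in Appendix A.1. The quantity $V$ is the variance of the spin distribution that one would use if both fields were observed everywhere. Its expression through covariograms is the population form of the formula of Clifford et al. (1989).

### 2.3 Distance Classes

Partition $M\times M$ into $L$ symmetric, $G$-invariant classes $A_1,\dots,A_L$, with probabilities $p_b>0$. Let $\Pi$ denote averaging within classes. On $S^d$ we always divide the geodesic distance into $L$ intervals of length $\pi/L$.

**Proposition 2.** *On $S^d$ with $d\ge2$, every centered $f$ with $\|f\|\le1$ satisfies*
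$$\|c_f-\Pi c_f\|^2\le \frac1{2L}.$$

The proof is in Appendix A.2. A rapidly oscillating spherical harmonic has a rapidly oscillating covariogram, but that covariogram has small norm because the harmonic belongs to a representation of large dimension. On a circle the norm does not decrease with the frequency.

To estimate $V$, let $m=\lfloor n/2\rfloor\ge2$, and let $I,J$ be disjoint index sets of size $m$. Define
$$\tilde c_{x,b}=\frac1{m(m-1)p_b}\sum_{i\ne j\in I}x_ix_j\,\mathbf 1\{(s_i,s_j)\in A_b\}.$$
Define $\tilde c_{y,b}$ in the same way from the values $y_j$ with $j\in J$, and set
$$\hat V=\sum_bp_b\,\tilde c_{x,b}\,\tilde c_{y,b}-\Big(\sum_bp_b\,\tilde c_{x,b}\Big)\Big(\sum_bp_b\,\tilde c_{y,b}\Big).$$

**Proposition 3.** *Fix $Q$, and suppose that $\|c_f-\Pi c_f\|^2\le\epsilon$ and $\|c_h-\Pi c_h\|^2\le\epsilon$. Then $E\hat V=\langle\Pi c_f,\Pi c_h\rangle$, $|E\hat V-V|\le\epsilon$, and*
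$$\operatorname{Var}\hat V\le\frac{16(\kappa V+\epsilon)}m+\frac{24\kappa}{m^2}+\frac{32}{m^3}+\frac{16L}{m^4}.\tag{1}$$
*For $0<\eta<1$, it follows that $|\hat V-V|\le V/2+R(\kappa)$ with probability at least $1-\eta$, where*
$$R(\kappa)=\epsilon+\frac1\eta\left\{\frac{13\sqrt\kappa}m+4\sqrt{\frac\epsilon m}+\frac6{m^{3/2}}+\frac{4\sqrt L}{m^2}\right\}.$$

The proof is in Appendix A.3. The number of classes contributes only $L/m^4$ to the variance, so $L$ can be much larger than $n$.

## 3 The Fine-Covariogram Test

### 3.1 Algorithm for the Test

Let $\hat\tau$ be the unbiased sample covariance. Let $r_n$ be a confidence radius satisfying $P_Q(|\hat\tau-\tau|>r_n)\le\alpha_0$ for all $Q$. Hoeffding's (1963) inequality for $U$-statistics permits
$$r_n=\sqrt{8\log(2/\alpha_0)/m}.\tag{2}$$
Following the idea of Berger and Boos (1994), we replace the nuisance parameter $V$ by a confidence bound.

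**Algorithm 1.** The inputs are the classes, a bound $\epsilon$ valid for all fields, and constants $\alpha_0,\eta,\gamma$.

1. Compute $\hat V$. Compute $\hat V_x$ by the same formula using $x$ in both halves, and $\hat V_y$ using $y$ in both halves.
2. Set $\hat\kappa=\min\{1,\ [2\max(\hat V_x,\hat V_y)+2R(1)]_+^{1/2}\}$.
3. Set $\bar V=[2\hat V+2R(\hat\kappa)]_+$.
4. Reject if $|\hat\tau|>r_n+\sqrt{\bar V/\gamma}$.

**Theorem 1 (Validity and power).** *Let $M=S^d$ with $d\ge2$, and let $n\ge4$. Take $L=\lceil m^{4/3}\rceil$, $\epsilon=1/(2L)$, $\alpha_0=\gamma=\alpha/3$, $\eta=\alpha/9$, and the radius (2). Then Algorithm 1 has level $\alpha$. It rejects with probability at least $1-\alpha$ under every population satisfying*
$$|\tau|\ge3\sqrt{V/\alpha}+\frac{C}{\alpha\sqrt n},$$
*where $C$ is an absolute constant.*

The proof is in Appendix A.4. The first term is the scale of the full-information spin distribution, and the second is ordinary sampling error. In particular, the test detects $Q_\rho$ at the rate $|\rho|\asymp n^{-1/2}$.

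### 3.2 Choosing the Number of Classes

On $S^2$, neighboring sites are about $n^{-1/2}$ apart. It might therefore seem sufficient to use $\sqrt n$ classes. The next result shows that the resolution must be much finer.

**Proposition 4.** *Let $M=S^2$ and $L\le n^{1-\delta}$ for a fixed $\delta\in(0,1)$. There is a sequence of null models under which*
$$\frac{\hat\tau^2}{|\hat V|+1/n}\to\infty\quad\text{in probability}.$$

The proof is in Appendix A.5. With this many classes, the size of the variance-corrected test tends to one at every fixed critical value.

## 4 Optimality

### 4.1 The Separation Rate

**Theorem 2 (Lower bound).** *Let $M=S^d$, $0<\alpha\le2^{-d-4}$ and $0\le v\le\alpha^3$. Every level-$\alpha$ test has power at most $1/2$ at some population with $V\le v$ and*
$$\tau\ge\max\{2^{-d-3}\sqrt{v/\alpha},\ n^{-1/2}\}.$$

The proof is in Appendix A.6. For fixed $d$ and $\alpha$ in this range, Theorems 1 and 2 identify the minimax separation rate as $\sqrt v+n^{-1/2}$. Algorithm 1 attains it without knowing $v$. The factor $\alpha^{-1/2}$ multiplying $\sqrt v$ is also of the correct order.

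### 4.2 Efficiency under Weak Autocorrelation

Let $\sigma^2=\operatorname{Var}_Q\{(x-E_Qx)(y-E_Qy)\}$, and let $\hat\sigma^2$ be its plug-in estimate. The classical test at nominal level $\alpha'$ rejects when $\sqrt n|\hat\tau|>z\hat\sigma$, where $z$ is the upper $\alpha'/2$ normal quantile.

**Theorem 3 (Efficiency).** *Fix $0<\alpha'<\alpha<1$. On $S^d$ with $d\ge2$, use Algorithm 1 with $L,\epsilon$ as in Theorem 1 and*
$$\eta=\gamma=(\alpha-\alpha')/8,\qquad r_n=(z\hat\sigma+n^{-1/10})/\sqrt n .$$
*The test has level $\alpha$ for all $n\ge n_0(\alpha,\alpha')$. Along any populations with $nV\to0$, $\kappa\to0$, $\liminf\sigma>0$ and $\sqrt n\tau/\sigma\to t$, its power converges to $P(|N(t,1)|>z)$.*

The proof is in Appendix A.4. The limit is the power of the classical test at level $\alpha'$, and $\alpha'$ may be arbitrarily close to $\alpha$.

## 5 Applications

### 5.1 Homogeneous Spaces

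**Theorem 4 (Dichotomy).** *Let a compact connected Lie group $G$ act transitively on a manifold $M$, and let $0<\alpha<1$.*

*(a) If $\pi_1(M)$ is finite, there are level-$\alpha$ tests whose power tends to one under every $Q_\rho$ with $\rho\ne0$.*

*(b) If $\pi_1(M)$ is infinite, then for every $n$, every level-$\alpha$ test $\psi$ satisfies*
$$\frac12\int_{-1}^1E_{Q_\rho}\psi\,d\rho\le\alpha.\tag{3}$$

The proof is in Appendix A.7. Part (a) includes spheres of dimension at least two and projective spaces of real dimension at least two. Part (b) includes the circle and all flat tori, where no valid test has better average power than one that ignores the data.

### 5.2 Euclidean Windows

Let $B_r$ be the centered ball of radius $r$ in $\mathbb R^d$. Suppose that sites are uniform on $W=B_3$, and write $F(s)=E_Q(x\mid s)$ and $H(s)=E_Q(y\mid s)$. The null hypothesis now consists of (N1) and the following condition: $F$ is the restriction of a measurable random function $\mathbb R^d\to[-1,1]$ that is independent of $H$ and invariant in law under translations and rotations.

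We test association in the inner ball, using the rest of the window as a buffer. Let $\bar F$ be the mean of $F$ on $W$, and let $\bar H$ be the mean of $H$ on $B_1$. Define
$$\tau_1=\operatorname{Cov}_Q(x,y\mid s\in B_1),\qquad u=(F-\bar F)\mathbf 1_W,\qquad v=(H-\bar H)\mathbf 1_{B_1},$$
$$c_u(w)=\int_{SO(d)}\int u(s)u(s+Ow)\,ds\,dO,\qquad V_W=\int c_u(w)c_v(w)\,dw .$$
Here $ds$ and $dw$ are Lebesgue measure, and $dO$ is Haar probability measure.

**Theorem 5 (Isotropy and stationarity).** *For $d\ge2$ and $n\ge8$, there is a level-$\alpha$ test that rejects with probability at least $1-\alpha$ whenever*
$$|\tau_1|\ge C_d\left\{\sqrt{V_W/\alpha}+\frac1{\alpha\sqrt n}\right\}.$$
*If the null hypothesis requires only translation invariance, then in every dimension every level-$\alpha$ test satisfies (3).*

The proof is in Appendix A.8.

## 6 Discussion

Whether association can be tested at scattered sites depends on the symmetry of the null model. Translations allow two independent fields to oscillate together at a frequency that the sample cannot resolve. Rotations make such agreement improbable, by an amount that fine covariograms can measure.

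Three limitations remain. First, validity is averaged over random sites, so it does not apply to an arbitrary fixed design. A known sampling density that is bounded below can be handled by thinning to a uniform sample. Second, the constants in Theorems 1 and 5 are conservative, and we have not assessed the test numerically. Third, we prove matching upper and lower rates only on spheres. Sharp calibration when $V$ is of order $1/n$ or larger is left open.

## A.1 Proof of Proposition 1

The covariogram $c_h$ is the orthogonal projection of $h\otimes h$ onto the $G$-invariant functions on $M\times M$. Therefore
$$V=\langle c_f,h\otimes h\rangle=\int_G\langle f\circ g,h\rangle^2dg.$$

Under (N2), the pairs $(f\circ g,h)$ and $(f,h)$ have the same law and the same value of $V$. By (N1) and Markov's inequality over $g$,
$$P(\tau^2>V/\gamma)=E\int_G\mathbf 1\{\langle f\circ g,h\rangle^2>V/\gamma\}\,dg\le\gamma.$$
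When $V=0$, the inner integral is zero. ∎

## A.2 Proof of Proposition 2

Let $P_\ell(\theta)$ be the zonal harmonic of degree $\ell$, normalized by $P_\ell(0)=1$. The harmonics of degree $\ell\ge1$ have Laplace eigenvalue $\lambda_\ell=\ell(\ell+d-1)$ and dimension
$$d_\ell=\frac{2\ell+d-1}{d-1}\binom{\ell+d-2}{\ell}\ge2\ell+d-1\ge2\sqrt{\lambda_\ell}.$$
Their projection kernel is $d_\ell P_\ell$. Hence
$$\|P_\ell\|^2=1/d_\ell,\qquad \|\partial_\theta P_\ell\|^2=\lambda_\ell/d_\ell.$$

Let $f_\ell$ be the degree-$\ell$ component of $f$. Since $\langle c_f,P_\ell\rangle=\|f_\ell\|^2/d_\ell$, we have
$$c_f=\sum_{\ell\ge1}\|f_\ell\|^2P_\ell,\qquad\sum_{\ell\ge1}\|f_\ell\|^2\le1.\tag{4}$$

We use the following Poincaré inequality (Payne and Weinberger, 1960; Bebendorf, 2003). On an interval of length $\Delta$, let $w$ be a positive integer power of a nonnegative concave function. If $\bar q$ is the $w$-weighted mean of $q$, then
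$$\int(q-\bar q)^2w\le(\Delta/\pi)^2\int(q')^2w.\tag{5}$$

Apply (5) in each class, with $w=\sin^{d-1}\theta$ and $\Delta=\pi/L$. This gives
$$\|P_\ell-\Pi P_\ell\|^2\le\frac1{d_\ell}\min\left(1,\frac{\lambda_\ell}{L^2}\right)\le\frac{\sqrt{\lambda_\ell}}{d_\ell L}\le\frac1{2L}.$$
The triangle inequality in (4) completes the proof. ∎

## A.3 Proof of Proposition 3

Let $\Phi$ be the space of mean-zero functions that are constant on classes, with orthonormal basis $\phi_1,\dots,\phi_{L-1}$. Write $K_\phi$ for the integral operator with kernel $\phi$, and put $C_f=K_{c_f}$. The operator $C_f$ is positive semidefinite, with trace $\|f\|^2\le1$.

By invariance and transitivity, the law of the class of $(s,t)$, for uniform $t$, does not depend on $s$. Consequently $K_\phi1=0$ for $\phi\in\Phi$, and the functions $\phi_k(s,\cdot)$ are orthonormal for each $s$.

**Mean.** Let $\hat c_x\in\Phi$ be the centered version of $\tilde c_x$, so that $\hat V=\langle\hat c_x,\hat c_y\rangle$. For $\phi\in\Phi$,
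$$\langle\hat c_x,\phi\rangle=\frac1{m(m-1)}\sum_{i\ne j\in I}x_ix_j\phi(s_i,s_j).\tag{6}$$
Its mean is $\langle f,K_\phi f\rangle=\langle c_f,\phi\rangle$. Since $c_f$ has mean zero, $E\hat c_x=\Pi c_f$. Independence of the two halves gives the formula for $E\hat V$. Moreover,
$$|V-E\hat V|=|\langle c_f-\Pi c_f,\ c_h-\Pi c_h\rangle|\le\epsilon.$$

**Covariance operators.** The $U$-statistic (6) has variance
$$\binom m2^{-1}\{2(m-2)\zeta_1+\zeta_2\},$$
where
$$\zeta_1=\operatorname{Var}\{x_1(K_\phi f)(s_1)\}\le\|K_\phi f\|^2,\qquad \zeta_2=\operatorname{Var}\{x_1x_2\phi(s_1,s_2)\}\le\|\phi\|^2.$$
Define a positive semidefinite operator $D_f$ on $\Phi$ by $\langle\phi,D_f\phi\rangle=\|K_\phi f\|^2$. The covariance operator of $\hat c_x$ then satisfies
$$\Gamma_x\preceq\frac4mD_f+\frac4{m^2}\,\mathrm{Id}.\tag{7}$$

Bessel's inequality at each $s$ gives
$$\operatorname{tr}D_f=\int\sum_k\Big(\int\phi_k(s,t)f(t)\,dt\Big)^2ds\le1.$$
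Since $K_\phi$ commutes with $G$, we also have
$$\|K_\phi f\|^2=\operatorname{tr}(K_\phi^2C_f)\le\|\phi\|^2\|c_f\|.$$
Thus $\|D_f\|_{\rm op}\le\kappa$. The same bounds hold for $h$.

**Variance.** By independence,
$$\operatorname{Var}\hat V=\langle\Pi c_h,\Gamma_x\Pi c_h\rangle+\langle\Pi c_f,\Gamma_y\Pi c_f\rangle+\operatorname{tr}(\Gamma_x\Gamma_y).\tag{8}$$

Positivity of $C_h$ gives $\|C_hf\|^2\le\kappa\langle f,C_hf\rangle=\kappa V$. The operator $K_{\Pi c_h}-C_h$ has norm at most $\sqrt\epsilon$. Hence
$$\|K_{\Pi c_h}f\|^2\le2\kappa V+2\epsilon.$$
By (7), each of the first two terms of (8) is at most $8(\kappa V+\epsilon)/m+4\kappa/m^2$. The last term is at most
$$\frac{16\kappa}{m^2}+\frac{32}{m^3}+\frac{16L}{m^4}.$$
Adding these bounds proves (1).

The final assertion follows from Chebyshev's inequality, using
$$4\sqrt{\frac{\kappa V}{m\eta}}\le \frac V2+\frac{8\kappa}{m\eta},\qquad \kappa\le\sqrt\kappa,\qquad 8+\sqrt{24}<13.\quad∎$$

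## A.4 Proofs of Theorems 1 and 3

Fix $Q$. Apply Proposition 3 to the three pairs $(x,y)$, $(x,x)$ and $(y,y)$, using $R(1)$ for the last two. With probability at least $1-3\eta$, all three bounds hold. On that event,
$$\kappa\le\hat\kappa,\qquad V\le\bar V\le3V+4R(1).$$

Suppose also that $|\hat\tau-\tau|\le r_n$. Then rejection implies $\tau^2>V/\gamma$. By Proposition 1, the size is at most
$$\alpha_0+3\eta+\gamma.\tag{9}$$
On the same events, rejection occurs whenever
$$|\tau|>2r_n+\sqrt{\{3V+4R(1)\}/\gamma}.\tag{10}$$
These two conclusions hold on any of the spaces of Section 2.1.

**Proof of Theorem 1.** The sample covariance has kernel $(x_1-x_2)(y_1-y_2)/2\in[-2,2]$. Hoeffding's bound is therefore $2e^{-mr^2/8}$, which justifies (2). The chosen $L$ and $\epsilon$ give
$$R(\kappa)\le\eta^{-1}\left(13\sqrt\kappa/m+15m^{-7/6}\right).\tag{11}$$
In particular, $R(1)\le28/(\eta m)$. Substitution in (9) and (10) proves the theorem. ∎

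**Proof of Theorem 3.** Put $\xi=(x-E_Qx)(y-E_Qy)-\tau$, so that $|\xi|\le5$. Uniformly in $Q$,
$$\hat\tau-\tau=\frac1n\sum_i\xi_i+O_P(n^{-1}),\qquad\hat\sigma-\sigma=O_P(n^{-1/4}).$$
Thus the probability that $|\hat\tau-\tau|>r_n$ is at most
$$P\left(\Big|n^{-1/2}\sum_i\xi_i\Big|>z\sigma+\tfrac12n^{-1/10}\right)+o(1).$$

If $\sigma\le n^{-1/5}$, Chebyshev's inequality bounds the displayed probability by $4n^{-1/5}$. Otherwise, the Berry–Esseen theorem bounds it by $\alpha'+O(n^{-3/10})$. We may therefore take $\alpha_0=(\alpha+\alpha')/2$ for all sufficiently large $n$. Then (9) equals $\alpha$.

Along the stated populations, $n\epsilon\to0$. Proposition 3 shows that $n\hat V$, $\hat V_x$ and $\hat V_y$ tend to zero in probability. So does $\hat\kappa$, and (11) gives $n\bar V\to0$ in probability. The central limit theorem and Slutsky's lemma give the limiting power. ∎

## A.5 Proof of Proposition 4

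Put $\ell=\lfloor n^{1-\delta/2}\rfloor$ and $D=2\ell+1$. Let $\xi,\xi'$ be independent and uniform on the $L^2$ unit sphere of degree-$\ell$ harmonics.

At a fixed site, $P(|\xi(s)|>t)\le2e^{-t^2/2}$. Bernstein's inequality gives $\|\nabla\xi\|_\infty\le\ell\|\xi\|_\infty$. Hence $\|\xi\|_\infty$ is at most twice its maximum on a $1/(2\ell)$-net, which can be chosen with $O(\ell^2)$ points. It follows that $\|\xi\|_\infty\le6\sqrt{\log\ell}$ with probability tending to one.

Condition both fields on this bound, which preserves independence and isotropy. Set
$$b=(6\sqrt{\log\ell})^{-1},\qquad x=b\xi(s),\qquad y=b\xi'(s).$$
This is a null model. By (4), $c_f=c_h=b^2P_\ell$, so $V=b^4/D$ and $nV\to\infty$. Also,
$$\tau/\sqrt V=\sqrt D\,\langle\xi,\xi'\rangle\Rightarrow N(0,1),\qquad \hat\tau-\tau=o_P(\sqrt V).$$

It remains to show that $\hat V=o_P(V)$. For a class $[\theta_0,\theta_1]$, the Legendre equation gives
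$$\int_{\theta_0}^{\theta_1}P_\ell\sin\theta\,d\theta=-\frac{[\sin\theta\,\partial_\theta P_\ell]_{\theta_0}^{\theta_1}}{\ell(\ell+1)}.$$
The standard Jacobi polynomial bound (Szegő, 1975, Theorem 7.32.2) gives $|\partial_\theta P_\ell|\le C\sqrt{\ell/\sin\theta}$.

Write $a=\max(\sin\theta_0,\sin\theta_1)$. The squared integral is at most $Ca/\ell^3$. By concavity of the sine, the class has probability at least $\pi a/(4L)$. Summing over classes gives $\|\Pi P_\ell\|^2\le CL^2/\ell^3$, and therefore
$$E_Q\hat V\le Cb^4L^2/\ell^3=o(V).$$
Finally, apply (1) with $\epsilon=\|c_f\|^2=V$. This gives
$$\operatorname{Var}_Q\hat V\le C(V/m+m^{-2})=o(V^2).\quad∎$$

## A.6 Proof of Theorem 2

The population $Q_0$ is a null model. The likelihood ratio of $n$ observations from $Q_\rho$ relative to $Q_0$ has second moment $(1+\rho^2)^n$. At $\rho=n^{-1/2}$, the Cauchy–Schwarz inequality bounds the power by $\sqrt{e\alpha}<1/2$. This population has $V=0$.

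For the other bound, let $A$ be a spherical cap of measure $a=4\alpha$. Put $b=(v/a^3)^{1/4}\le1$ and draw $g$ from Haar measure. The measurements
$$x=b\,\mathbf 1_A(gs),\qquad y=b\,\mathbf 1_A(s)$$
define a null model.

Let $Z$ be the measure of $A\cap g^{-1}A$. Then $0\le Z\le a$ and $EZ=a^2$. Hence
$$V=b^4\operatorname{Var}Z\le b^4a^3=v.$$
Doubling the radius of a cap multiplies its measure by at most $2^d$, so $P(Z>0)\le2^da$. Consequently,
$$a^2=EZ\le a\,P(Z\ge2^{-d-1}a)+a^2/2.$$

The event $\{Z\ge2^{-d-1}a\}$ thus has probability at least $2\alpha$. A level-$\alpha$ test must have power at most $1/2$ for some $g$ in this event. For that $g$, using $a\le2^{-d-2}$,
$$\tau=b^2(Z-a^2)\ge2^{-d-2}b^2a=2^{-d-3}\sqrt{v/\alpha}.$$
Choose whichever of the two examples has the larger covariance. ∎

## A.7 Proof of Theorem 4

We first recall the group-theoretic alternative, which goes back to Montgomery (1950). Write $M=G/K$. The commutator subgroup $G'$ is compact, connected and semisimple, so it has finite fundamental group. The subgroup $N=G'K$ is closed and normal, and $G/N$ is a torus.

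If $N=G$, then $G'$ acts transitively. The exact sequence
$$\pi_1(G')\to\pi_1(M)\to\pi_0(G'\cap K)$$
shows that $\pi_1(M)$ is finite. If $N\ne G$, then $M$ fibers over the nontrivial torus $G/N$ with connected fiber $N/K$. In this case $\pi_1(M)$ is infinite.

**Part (a).** The null model is invariant under $G'$, so we may replace $G$ by $G'$. By Weyl's dimension formula, $G'$ has finitely many irreducible representations of dimension at most $D$. Each has finite multiplicity in $L^2(M)$. Let $E_D$ be the finite-dimensional sum of their isotypic components.

The operator $C_f$ commutes with $G'$ and has trace at most one. Every nonzero eigenvalue of its restriction to $E_D^\perp$ has multiplicity greater than $D$, and so is at most $1/D$. This restriction therefore has squared Hilbert–Schmidt norm at most $1/D$. It follows that $\{c_f:\|f\|\le1\}$ is totally bounded in $L^2(M\times M)$.

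The quotient of $M\times M$ by $G'$ and the interchange of coordinates is compact and metrizable. Choose refining finite partitions that generate its Borel sets, ignoring classes of measure zero. Martingale convergence gives $\Pi c_f\to c_f$. The convergence is uniform over the totally bounded set above, because the projections are contractions.

We can thus choose partitions with $L\le n$ and $\epsilon\to0$. Then $R(1)\to0$ for fixed $\eta$. Let $\alpha_0,\eta,\gamma$ tend to zero slowly enough that (2) and $R(1)/\gamma$ still tend to zero, keeping (9) at most $\alpha$. Since $Q_\rho$ has $V=0$, (10) shows that the power tends to one.

**Part (b).** A nontrivial character of $G/N$ gives a map $\chi:M\to\mathbb R/\mathbb Z$. The variable $\chi(s)$ is uniform, and $\chi(gs)-\chi(s)$ depends only on $g$.

Let $q$ be the function of period one that equals $1$ on $[0,1/2)$ and $-1$ on $[1/2,1)$. Let $U,U'$ be independent uniform phases. For each positive integer $k$, the measurements
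$$x=q(k\chi(s)+U),\qquad y=q(k\chi(s)+U')\tag{12}$$
define a null model.

Almost surely, $1,\chi(s_1),\dots,\chi(s_n)$ are rationally independent. By Weyl's equidistribution theorem, the vectors $(k\chi(s_i))_{i\le n}$, for $k\ge1$, are then equidistributed on the $n$-torus.

Fix such sites and fix $U,U'$. The law of the measurements, averaged over $k\le k_0$, converges as $k_0\to\infty$ to that of independent pairs of symmetric signs with correlation
$$\rho=1-4\operatorname{dist}(U-U',\mathbb Z).$$
The measurements take finitely many values, so the averages of any test $\psi$ converge as well.

The variable $\rho$ is uniform on $[-1,1]$ and independent of the sites. The test has rejection probability at most $\alpha$ for each $k$. Averaging and applying dominated convergence gives (3). ∎

## A.8 Proof of Theorem 5

For the negative assertion, use (12) with $\chi(s)$ equal to the first coordinate of $s$ modulo one. The preceding argument applies unchanged. We now prove the positive assertion, writing $C$ for constants that depend only on $d$.

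**Step 1: the null bound.** This step adapts the window argument of Harris (2020). For a rigid motion $g:s\mapsto Os+z$, use the Haar measure $dg=dz\,dO$. Define
$$T(g)=\int F(gs)v(s)\,ds,\qquad N_r=\{g:|g(0)|\le r\},\qquad S=\int_{N_2}T(g)^2dg.$$
Under the null, $\tau_1=T(e)/|B_1|$, where $e$ is the identity.

If $g\in N_2$, then $gB_1\subset W$. Since $\int v=0$, we may replace $F$ by $u$ in $T(g)$. Extending the integral to all motions gives
$$S\le\int\Big(\int u(gs)v(s)\,ds\Big)^2dg=\iint c_u(s-t)v(s)v(t)\,ds\,dt=V_W.$$

For $g_0\in N_1$, we have $g_0N_2\supset N_1$. By invariance and independence,
$$P\{T(e)^2>\lambda S\}\le P\left\{T(g_0)^2>\lambda\int_{N_1}T(g)^2dg\right\}.$$
Average over $g_0\in N_1$, a set of measure $|B_1|$. Markov's inequality bounds the result by $1/(\lambda|B_1|)$. Hence
$$P\{\tau_1^2>V_W/(\gamma|B_1|^3)\}\le\gamma.\tag{13}$$

**Step 2: approximation.** Both covariograms are supported in $B_6$. Divide this ball into $L$ shells of equal width, and let $\Pi$ average within shells.

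By Plancherel's theorem, $c_u(w)=\int j(k|w|)\,\nu(dk)$ for a positive measure $\nu$ on $[0,\infty)$ of mass $\|u\|^2\le C$. Here $j(r)$ is the average of $e^{ir\omega_1}$ over the unit sphere. For $d\ge2$, the standard Bessel bounds give
$$|j(r)|+|j'(r)|\le C(1+r)^{-1/2}.$$
On $B_6$, the function $j(k|w|)$ therefore has squared norm at most $C/k$. Its radial derivative has squared norm at most $Ck$.

Apply (5) with weight $r^{d-1}$. The squared approximation error for $j(k|w|)$ is at most $C\min(1/k,\,k/L^2)\le C/L$. Integrating over $\nu$, and repeating the argument for $v$, gives
$$\|c_u-\Pi c_u\|^2+\|c_v-\Pi c_v\|^2\le C/L.\tag{14}$$

**Step 3: estimation.** Group the observations into independent pairs $(s,x,y)$, $(s',x',y')$. For each pair, form the bounded variables
$$\tilde x=x-x',\qquad\tilde y=3^d(y-y')\mathbf 1\{s,s'\in B_1\}.$$
Their conditional means given $s$ are $u(s)$ and $v(s)$. Split the pairs into two groups of size $m=\lfloor n/4\rfloor$, and take $L=m$.

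Let $\Phi$ be the span of the shell indicators in $L^2(\mathbb R^d)$. Define $\hat c_u\in\Phi$ from the first group by
$$\langle\hat c_u,\phi\rangle=\frac{|W|^2}{m(m-1)}\sum_{i\ne j}\tilde x_i\tilde x_j\phi(s_i-s_j),\qquad \phi\in\Phi.$$
Define $\hat c_v$ likewise from the second group, and put $\hat V_W=\langle\hat c_u,\hat c_v\rangle$. Then $E\hat c_u=\Pi c_u$ and $E\hat c_v=\Pi c_v$. By (14), the bias of $\hat V_W$ is at most $C/m$.

As in (7), the covariance operator of $\hat c_u$ is bounded by $C(D_u/m+\mathrm{Id}/m^2)$, where
$$\langle\phi,D_u\phi\rangle=\|\phi*u\|_{L^2(W)}^2.$$
Bessel's inequality gives $\operatorname{tr}D_u\le|W|\,\|u\|^2\le C$.

The Fourier transform of $c_v$ is the spherical average of the squared modulus of the Fourier transform of $v$. It therefore takes values in $[0,C]$, so
$$\|c_v*u\|^2\le C\langle c_v*u,u\rangle=CV_W.$$
Young's inequality and (14) now give
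$$\|(\Pi c_v)*u\|^2\le C(V_W+1/m).$$
The same bounds hold with $u$ and $v$ interchanged. Substituting in the identity (8) yields
$$\operatorname{Var}\hat V_W\le C(V_W/m+m^{-2}).$$
Thus, with probability at least $1-\eta$,
$$|\hat V_W-V_W|\le V_W/2+C/(\eta m).\tag{15}$$

**Step 4: the test.** The bounded variable
$$\tfrac12\,9^d(x-x')(y-y')\mathbf 1\{s,s'\in B_1\}$$
has mean $\tau_1$. Let $\hat\tau_1$ be its average over the pairs. Hoeffding's inequality supplies a radius $r_n=C\sqrt{\log(6/\alpha)/n}$ with error probability at most $\alpha/3$.

Take $\eta=\gamma=\alpha/3$. With the constant from (15), set $\bar V_W=[2\hat V_W+2C/(\eta m)]_+$, and reject when
$$|\hat\tau_1|>r_n+\sqrt{\bar V_W/(\gamma|B_1|^3)}.$$
On the event (15),
$$V_W\le\bar V_W\le3V_W+4C/(\eta m).$$
The lower bound and (13) prove that the test has level $\alpha$. The upper bound gives the stated power. ∎

## References

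Alexander-Bloch, A. F., et al. (2018). On testing for spatial correspondence between maps of human brain structure and function. *NeuroImage* 178, 540–551.

Bebendorf, M. (2003). A note on the Poincaré inequality for convex domains. *Z. Anal. Anwend.* 22, 751–756.

Berger, R. L. and Boos, D. D. (1994). P values maximized over a confidence set for the nuisance parameter. *J. Amer. Statist. Assoc.* 89, 1012–1016.

Bickel, P. J. and Ritov, Y. (1988). Estimating integrated squared density derivatives: sharp best order of convergence estimates. *Sankhyā A* 50, 381–393.

Clifford, P., Richardson, S. and Hémon, D. (1989). Assessing the significance of the correlation between two spatial processes. *Biometrics* 45, 123–134.

Dutilleul, P. (1993). Modifying the t test for assessing the correlation between two spatial processes. *Biometrics* 49, 305–314.

Gowers, W. T. (2008). Quasirandom groups. *Combin. Probab. Comput.* 17, 363–387.

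Guillot, G. and Rousset, F. (2013). Dismantling the Mantel tests. *Methods Ecol. Evol.* 4, 336–344.

Harris, K. D. (2020). A shift test for independence in generic time series. arXiv:2012.06862.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58, 13–30.

Lotwick, H. W. and Silverman, B. W. (1982). Methods for analysing spatial processes of several types of points. *J. R. Stat. Soc. B* 44, 406–413.

Mantel, N. (1967). The detection of disease clustering and a generalized regression approach. *Cancer Res.* 27, 209–220.

Mattila, P. (1987). Spherical averages of Fourier transforms of measures with finite energy; dimension of intersections and distance sets. *Mathematika* 34, 207–228.

Montgomery, D. (1950). Simply connected homogeneous spaces. *Proc. Amer. Math. Soc.* 1, 467–469.

Mrkvička, T., Dvořák, J., González, J. A. and Mateu, J. (2021). Revisiting the random shift approach for testing in spatial statistics. *Spatial Statistics* 42, 100430.

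Müller, U. K. and Watson, M. W. (2022). Spatial correlation robust inference. *Econometrica* 90, 2901–2935.

Payne, L. E. and Weinberger, H. F. (1960). An optimal Poincaré inequality for convex domains. *Arch. Rational Mech. Anal.* 5, 286–292.

Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. *IMS Collections* 2, 335–421.

Smouse, P. E., Long, J. C. and Sokal, R. R. (1986). Multiple regression and correlation extensions of the Mantel test of matrix correspondence. *Syst. Zool.* 35, 627–632.

Szegő, G. (1975). *Orthogonal Polynomials*, 4th ed. American Mathematical Society.

Yuan, A. E. and Shou, W. (2024). A rigorous and versatile statistical test for correlations between stationary time series. *PLoS Biology* 22, e3002758.

Yule, G. U. (1926). Why do we sometimes get nonsense-correlations between time-series? *J. R. Stat. Soc.* 89, 1–63.

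Zhu, L. and Xie, Z. (2026). Nonsense nonlinear correlations between independent random walks. arXiv:2611.16614.
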